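\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{microtype,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\ec}{\prec_{\exists}}
\newcommand{\tp}[1]{\mathbf{#1}}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Br}{Br}
\title[Complex conjugation and fields avoiding a curve]
{Complex conjugation and the regular inverse Galois problem over fields avoiding a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $C$ be a curve of positive genus without rational points over a field of characteristic $0$. Ye proved that every finite group is regularly realizable over each field that is existentially closed among those over which $C$ has no point. His proof rests on the homological stability theorem of Landesman and Levy and on mixed Hodge theory. We give a short proof that uses neither. We show that, on a suitable Hurwitz space, complex conjugation changes the sign of the periods of every $1$-form pulled back from an abelian variety. This forces the form to vanish.
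\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Is every finite group a Galois group over $\Q$? By Hilbert's irreducibility theorem, it would be enough to obtain each group from a cover of the line. Call a finite group \emph{regularly realizable} over a field $K$ of characteristic $0$ if it is the Galois group of an extension of $K(t)$ in which $K$ is algebraically closed. The \emph{regular inverse Galois problem} (RIGP) is \emph{solvable over $K$} if all finite groups have this property.

Harbater \cite{Har} solved the problem over $\Q_p$ and $k((u))$ by patching, and Pop \cite{Pop} extended the solution to all large fields. Koenigsmann \cite{Koe} then found fields without large subfields over which RIGP is solvable. Recently Ye \cite{Ye} obtained further examples from model theory, which we now describe.

Write $K\ec F$ if every finite system of polynomial equations and inequations over $K$ with a solution in the extension $F$ has one in $K$. Given a curve $C/k_0$, a field $K\supseteq k_0$ \emph{avoids $C$} if $C(K)=\varnothing$. It is \emph{existentially closed} among such fields if, in addition, $K\ec F$ for all extensions $F/K$ avoiding $C$. Curves need not be projective, and genus refers to the smooth completion.

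\begin{theorem}[{Ye \cite[Theorem~1.1]{Ye}}]\label{thm:main}
Suppose that $C$ is a smooth geometrically integral curve of genus at least $1$ over a field $k_0$ of characteristic $0$, and that $C(k_0)=\varnothing$. If $K$ is existentially closed among the extensions of $k_0$ avoiding $C$, then every finite group is regularly realizable over $K$.
\end{theorem}

In genus at least $2$, these $K$ are the curve-excluding fields of Johnson and Ye \cite{JY}.

We give a simpler proof of Theorem~\ref{thm:main}. The outer strategy is Ye's: a Hurwitz space of Fried and V\"olklein \cite{FV} with many branch points has no nonconstant map to $C$, so its function field over $K$ still avoids $C$. The whole difficulty is to exclude such maps. Ye does this with the theorem of Landesman and Levy \cite{LL} on the stable homology of Hurwitz spaces, together with Deligne's theory of weights.

We exclude them directly. Let $\omega$ be the pullback of a holomorphic $1$-form along such a map, and let $\sigma$ be complex conjugation. By Hilbert's basis theorem, the first homology is spanned by loops $\gamma$ that move only a few branch points, and we place these points in the upper half-plane. Then $\gamma$ and its mirror image together form a loop of real covers. Pushing the branch points onto the real axis deforms this loop into a locus where the map is constant. Hence $\omega+\sigma^*\omega$ has no periods. As $\omega$ is holomorphic and $\sigma^*\omega$ is antiholomorphic, both vanish.

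Section~\ref{sec:prelim} states the three classical facts that we quote, and Sections~\ref{sec:criterion} and~\ref{sec:main} contain the proof. Section~\ref{sec:comparison} compares it with Ye's and credits the earlier ideas that enter it. Section~\ref{sec:extension} replaces $C$ by subvarieties of abelian varieties.

\section{Preliminaries on Hurwitz spaces}\label{sec:prelim}

Let $\Gamma$ be a finite group and put $g^h=h^{-1}gh$. Bold letters denote tuples of elements of $\Gamma$, and juxtaposition denotes concatenation. The $i$th standard generator of the braid group $\Br_n$ acts on $\Gamma^n$ by replacing the entries $(g,h)$ in positions $i,i+1$ by $(h,g^h)$. We write $\sim$ for equivalence under this action. Carrying one block across another gives
\begin{equation}\label{eq:block}
\tp a\tp b\sim\tp b\,\tp a^{h},\qquad\text{where $h$ is the product of the entries of $\tp b$.}
\end{equation}

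The first fact combines \cite[Lemma~2]{FV} with the Conway--Parker theorem \cite[Appendix]{FV}.

\begin{fact}\label{fact:CP}
Every finite group is a quotient of a finite group $\Gamma\neq1$ with trivial center for which there is an integer $n_0\geq1$ with the following property. Two product-one tuples in $\Gamma\setminus\{1\}$ are braid equivalent if, for each nontrivial conjugacy class $c$, they have the same number $n_c\geq n_0$ of entries in $c$.
\end{fact}

This is usually stated for generating tuples and up to conjugation, which makes no difference. A tuple meeting every nontrivial class generates $\Gamma$, by Jordan's lemma. If $(g)\tp w$ has product one, then $(g)\tp w\sim\tp w(g)\sim(g)\tp w^g$ by \eqref{eq:block}. So a product-one tuple is equivalent to its cyclic shifts and to its conjugates by any of its entries.

Fix such a group $\Gamma$, with $s$ nontrivial classes. For $N\geq1$ put $n=sN$. Identify the space $\Conf_n$ of $n$-element subsets of the affine line with the open subset of $\mathbb A^n$ of monic squarefree polynomials. Let $P_N$ be the space of pairs
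\[
(B,\rho),\qquad B\in\Conf_n(\CC),\quad \rho:\pi_1(\mathbb P^1(\CC)\setminus B,\infty)\longrightarrow\Gamma,
\]
where $\rho$ is a homomorphism and each nontrivial class occurs exactly $N$ times among its local monodromies at the points of $B$. This is a finite covering of $\Conf_n(\CC)$, hence a smooth complex variety by the Riemann existence theorem. Its fiber is the set of product-one tuples in $\Gamma^n$ with $N$ entries in each nontrivial class, and its monodromy is the braid action.

Since all classes have the same multiplicity, the branching data are rational. So \cite[\S\S2.1--2.2]{FV} gives the second fact; see also \cite[Theorem~1.7 and \S1.3]{Deb}.

\begin{fact}\label{fact:FV}
There is a finite \'etale cover $V_N\to\Conf_n$ over $\Q$ such that $V_{N,\CC}$ is the quotient of $P_N$ by conjugation of $\rho$, and such that $\Gamma$ is regularly realizable over every field $K$ of characteristic $0$ with $V_N(K)\neq\varnothing$.
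\end{fact}

The third is due to Weil; see \cite[\S3]{Mil}.

\begin{fact}\label{fact:Weil}
A rational map from a smooth variety to an abelian variety is a morphism. It is constant if the source is a curve of genus $0$.
\end{fact}

\section{Criterion for the existence of a rational point}\label{sec:criterion}

\begin{lemma}\label{lem:criterion}
Let $V/\Q$ be smooth, affine and geometrically integral. Suppose that every morphism from $V_\CC$ to a complex abelian variety is constant. Then $V(K)\neq\varnothing$ for every $K$ as in Theorem~\ref{thm:main}.
\end{lemma}

\begin{proof}
Put $F=K(V_K)$, and suppose that $C$ has an $F$-point. This point is a rational map $V_K\dashrightarrow C_K$. It is nonconstant, because $K$ is algebraically closed in $F$ and $C(K)=\varnothing$. The curve and the map are defined over a finitely generated subfield of $K$, which we embed in $\CC$. We obtain a nonconstant rational map from $V_\CC$ to a curve of positive genus, and so to its Jacobian. By Fact~\ref{fact:Weil}, this contradicts the hypothesis.

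Thus $F$ avoids $C$, and $K\ec F$. The generic point lies in $V(F)$, so $V(K)\neq\varnothing$.
\end{proof}

\section{Proof of the main theorem and maps from the parameter space}\label{sec:main}

\begin{proposition}\label{prop:main}
For all sufficiently large even $N$, the space $P_N$ is nonempty and connected, and every morphism from $P_N$ to a complex abelian variety is constant.
\end{proposition}

We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write a given finite group $G$ as a quotient of a group $\Gamma$ from Fact~\ref{fact:CP}, and take $N$ as in Proposition~\ref{prop:main}. The variety $V_N$ is smooth and affine, and $P_N$ surjects onto $V_{N,\CC}$. So Lemma~\ref{lem:criterion} gives $V_N(K)\neq\varnothing$. By Fact~\ref{fact:FV}, $\Gamma$ has a regular realization over $K$. The subfield fixed by $\ker(\Gamma\to G)$ is a regular realization of $G$.
\end{proof}

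\subsection{Two lemmas about loops}

From now on $N$ is even and $n=2k$. As base configuration, take $n$ points of the imaginary axis, symmetric about $0$ and numbered from the top. Let $\ell_j$ be the loop that comes from $\infty$ along the horizontal ray to the right of the $j$th point and circles that point counterclockwise. We identify $\rho$ with the tuple $(\rho(\ell_j))_j$. A braid $\beta$ that fixes a tuple $\tp g\in P_N$ lifts to a loop at $\tp g$, which we denote by $\langle\tp g,\beta\rangle$.

\begin{lemma}\label{lem:short}
There is an integer $m$, depending only on $\Gamma$, such that $H_1(P_N,\Q)$ is spanned by loops $\langle\tp a\tp w,\beta\rangle$ in which $\tp a$ has product one and length at most $m$, and $\beta$ involves only the strands of $\tp a$.
\end{lemma}

Complex conjugation defines an antiholomorphic involution of $P_N$,
\[
\sigma(B,\rho)=\bigl(\overline B,\ \ell\mapsto\rho(\overline\ell)\bigr).
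\]
Since $\overline{\ell_j}=\ell_{n+1-j}^{-1}$, it sends $\tp g$ to $\tp g^*$, where $(g_1,\dots,g_r)^*=(g_r^{-1},\dots,g_1^{-1})$. Call $(B,\rho)$ \emph{symmetric} if it is fixed by $\sigma$ and $B\cap\mathbb R=\varnothing$.

\begin{lemma}\label{lem:real}
Let $f:P_N\to A$ be a morphism to a complex abelian variety. If $\delta$ is a loop of symmetric points, then $f\circ\delta$ is zero in $H_1(A,\Q)$.
\end{lemma}

These are proved in \S\ref{sec:short} and \S\ref{sec:real}.

\subsection{Proof of Proposition~\ref{prop:main}}

\begin{proof}
Let $N=2M$ with $M\geq\max(m,n_0)$. If $\tp c$ consists of $M$ entries from each nontrivial class, then $\tp c\tp c^*$ is a symmetric point of $P_N$. So $P_N$ is nonempty, and it is connected by Fact~\ref{fact:CP}. Let $f:P_N\to A$ be a morphism to an abelian variety, let $\eta$ be a holomorphic $1$-form on $A$, and put $\omega=f^*\eta$. The forms $\eta$ are closed and span every cotangent space of $A$, so it suffices to show that $\omega=0$.

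\smallskip
\noindent\emph{Step 1: The form $\omega+\sigma^*\omega$ has no periods.}
Let $\gamma=\langle\tp a\tp w,\beta\rangle$ be as in Lemma~\ref{lem:short}. Extend $\tp a$ to a tuple $\tp c=\tp a\tp b$ consisting of $M$ entries from each nontrivial class. The tuples $\tp w$ and $\tp b\tp c^*$ have product one, and they have the same number of entries, at least $N-m\geq n_0$, in each nontrivial class. By Fact~\ref{fact:CP}, some braid on the strands of $\tp w$ takes $\tp w$ to $\tp b\tp c^*$. This braid commutes with $\beta$. After a free homotopy we may therefore assume that $\gamma=\langle\tp c\tp c^*,\beta\rangle$.

Now the branch points in the upper half-plane trace a loop $B_+(t)$ in that half-plane, while the others stay still. The loop $\sigma\gamma$ has the same base point and moves only the lower points. Hence $\gamma\cdot\sigma\gamma$ is homotopic to the lift $\delta$ of $B_+(t)\cup\overline{B_+(t)}$ starting at $\tp c\tp c^*$. Uniqueness of lifts gives $\sigma\delta=\delta$, so Lemma~\ref{lem:real} yields
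\[
\int_\gamma(\omega+\sigma^*\omega)=\int_\delta\omega=0.
\]
The loops $\gamma$ span $H_1(P_N,\Q)$, so all periods vanish.

\smallskip
\noindent\emph{Step 2: The form $\omega$ is zero.}
For a line $L\subseteq\CC^n$ meeting $\Conf_n(\CC)$, let $Y_L$ be the compact Riemann surface, possibly disconnected, that completes the preimage of $L$ in $P_N$. Since $A$ is projective, $f$ extends to $Y_L$, and so $\omega$ extends holomorphically. The map $\sigma$ extends to an antiholomorphic map $Y_L\to Y_{\overline L}$, so $\sigma^*\omega$ extends antiholomorphically. By Step~1, $\omega+\sigma^*\omega=dh$ for a function $h$ on $Y_L$. This function is harmonic, hence locally constant. Taking $(1,0)$-parts gives $\omega=0$ on $Y_L$. Every tangent vector of $\Conf_n(\CC)$ is tangent to a line, so $\omega=0$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:short}}\label{sec:short}

\begin{proof}
Form the graph whose vertices are all tuples in $\Gamma$, of all lengths, with an edge $\tp u[g,h]\tp v$ from $\tp u(g,h)\tp v$ to $\tp u(h,g^h)\tp v$. Let $T$ and $E$ be the $\Q$-vector spaces on the vertices and on the edges. Under concatenation, $T$ is a free associative algebra graded by length, $E$ is the free $T$-bimodule on the symbols $[g,h]$, and the boundary $\partial:E\to T$ is a bimodule map. Put
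\[
Z=\ker\partial,\qquad I=\partial E,\qquad R=T/I,\qquad
S=\operatorname{span}\{(\partial x)y-x(\partial y):x,y\in E\}\subseteq Z.
\]
Equivalent tuples are equal in $R$. The tuples in $P_N$ form a union of components of the graph, and discarding the other components defines a surjection $Z\to H_1(P_N,\Q)$. It kills $S$: for edges $x,y$, the cycle $(\partial x)y-x(\partial y)$ is the square expressing that two braid generators on disjoint strands commute.

\smallskip
\noindent\emph{Step 1: The kernel of the natural map}
\[
\varphi:Z\longrightarrow E/(IE+EI)\cong(R\otimes_\Q R)^{\oplus|\Gamma|^2}
\]
\emph{lies in $S$.}
Since $EI\subseteq IE+S$, it suffices to show that $Z\cap IE\subseteq S$. In each degree $d$, choose a basis of a complement of $I_{d-1}T_1$ in $I_d$. Because $T_d=T_{d-1}\otimes T_1$, induction on $d$ shows that the chosen elements form a free basis of $I$ as a right $T$-module. Write them as $\partial x_i$. Any $z\in Z\cap IE$ has the form $\sum(\partial x_i)y_i$ with $y_i\in E$. From $0=\partial z=\sum(\partial x_i)(\partial y_i)$ we get $\partial y_i=0$ for all $i$. Therefore $z=\sum\bigl((\partial x_i)y_i-x_i(\partial y_i)\bigr)\in S$.

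\smallskip
\noindent\emph{Step 2: Finite generation.}
Let $e=|\Gamma|$, and let $\tp z_g=(g,\dots,g)$ have length $e$. It has product one, so it is central in $R$ by \eqref{eq:block}. A tuple of length at least $e^2$ contains some $g$ at least $e$ times. Moving these entries to the front by \eqref{eq:block}, leftmost first, shows that it is equivalent to a tuple beginning with $\tp z_g$. So $R$ is a finitely generated module over the subalgebra generated by the $\tp z_g$.

It follows that the target of $\varphi$ is a finitely generated module over a polynomial ring in $2e$ variables, which act by left and right multiplication by the $\tp z_g$. By Hilbert's basis theorem, the submodule $\varphi(Z)$ is generated by the images of finitely many closed paths $\gamma_i$ in the graph. Let $m$ bound the lengths of their base tuples $\tp a_i$.

By Step~1, $Z$ is spanned by $S$ and the closed paths $\tp u\gamma_i\tp v$, where $\tp u$ and $\tp v$ are concatenations of tuples $\tp z_g$. If such a path lies in $P_N$, then $\tp a_i$ has product one. Carrying $\tp u$ across $\tp a_i$ gives a free homotopy from it to a loop $\langle\tp a_i\tp u\tp v,\beta\rangle$ of the required form.
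\end{proof}

\subsection{Proof of Lemma~\ref{lem:real}}\label{sec:real}

\begin{proof}
\noindent\emph{Step 1: Letting pairs of branch points collide.}
Let $U\subseteq\CC^{2k}$ be the set of $(x_1,y_1,\dots,x_k,y_k)$ such that the sets $\{x_j,y_j\}$ are pairwise disjoint. Let $U_J\subseteq U$ be the locus where $x_j=y_j$ exactly for $j\in J$. Thus $U_\varnothing$ is the ordered configuration space. Let $P'\to U_\varnothing$ be the pullback of $P_N$, and let $\widehat P\to U$ be the normalization of $U$ in $P'$.

Take $u\in U_J$ and a polydisc $W$ of small radius $\varepsilon$ centered at $u$. Call a point of $P'$ above $W$ \emph{cancelling} if $\rho$ kills the circle of radius $\varepsilon$ about $x_j(u)$ for each $j\in J$. In other words, each of these pairs has local monodromies $(g_j,g_j^{-1})$. The group $\pi_1(W\cap U_\varnothing)$ is generated by the full turns of $x_j$ about $y_j$ for $j\in J$, and a full turn fixes $(g_j,g_j^{-1})$. So the cancelling points form a trivial covering of $W\cap U_\varnothing$. As normalization is local in the analytic topology, each sheet extends to an open subset of $\widehat P$ isomorphic to $W$.

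Let $P^+$ be the union of these open subsets for all $u\in U$. It contains $P'$ and is a finite covering above each $U_J$. It lies in the smooth locus of $\widehat P$, to which $f$ extends by Fact~\ref{fact:Weil}.

\smallskip
\noindent\emph{Step 2: If $J$ omits exactly one index $i$, then $f$ is locally constant on $P^+|_{U_J}$.}
The coordinates on $U_J$ are $x_i$, $y_i$ and $t_j=x_j=y_j$ for $j\in J$. Through a point $u\in U_J$, consider the two lines $\{u+\lambda(1,\dots,1)\}$ and $\{\lambda u\}$, and the lines on which a single $t_j$ varies. Their directions span the tangent space of $U_J$, since $x_i\neq y_i$.

For each such line $L$, the curve $L\cap U_J$ is a punctured sphere. We claim that $P^+$ has nontrivial monodromy around at most two of its punctures. The first two lines have at most two punctures. On the line where $t_j$ varies, the punctures are $x_i$, $y_i$, the other $t_l$, and $\infty$. To compute the monodromy, separate each collided pair slightly, so that it becomes a block with product one. When $t_j$ circles $t_l$ or $\infty$, the $j$th block travels once around the $l$th block or around the block of all remaining points. In either case both blocks have product one, so two applications of \eqref{eq:block} show that $\rho$ is unchanged. This proves the claim.

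By the Riemann--Hurwitz formula, each component of $P^+|_{L\cap U_J}$ has genus $0$. It is open and closed in $\widehat P|_{L\cap U_J}$, so it is an algebraic curve, and $f$ is constant on it by Fact~\ref{fact:Weil}. Hence the differential of $f$ vanishes on $P^+|_{U_J}$.

\smallskip
\noindent\emph{Step 3: Deforming $\delta$.}
Let $\Sigma\subseteq U$ be defined by $y_j=\overline{x_j}$ and $\operatorname{Im}x_j\geq0$ for all $j$. This is the configuration space of $k$ ordered points in the closed upper half-plane. Above $\Sigma^\circ=\Sigma\cap U_\varnothing$, the involution $\sigma$ acts as a deck transformation of $P'$. So the symmetric points form a covering $Q\to\Sigma^\circ$. After replacing $\delta$ by a power, we may regard it as a loop in $Q$.

Let $u\in\Sigma\cap U_J$, and let $W$ be as in Step~1. For $j\in J$, the circle about the real point $x_j(u)$ is represented by $\ell\,\overline\ell{}^{-1}$, where $\ell$ comes from $\infty$ along the real axis and runs around the upper half of the disc. A symmetric $\rho$ kills this loop, so all points of $Q$ above $W$ are cancelling. Since $W\cap\Sigma^\circ$ is connected and dense in $W\cap\Sigma$, the closure $\overline Q$ of $Q$ in $\widehat P$ lies in $P^+$ and is a covering of $\Sigma$.

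Every loop in $\Sigma$ is freely homotopic to a product of standard braid generators and their inverses, based at a configuration of real points. Each of these can be performed by letting one point jump through the open half-plane while its neighbor slides under it along the real axis. During the jump, all pairs but one are collided. Apply this homotopy to the image of $\delta$ and lift it to $\overline Q$. The new loop is a finite union of arcs, and the interior of each arc lies in some $P^+|_{U_J}$ with $|J|=k-1$. By Step~2, $f$ is constant on this loop. Hence $f\circ\delta$ is null-homotopic.
\end{proof}

\section{Comparison with Ye's proof and earlier work}\label{sec:comparison}

\begin{remark}
Both proofs start from Facts~\ref{fact:CP} and~\ref{fact:FV}, and Lemma~\ref{lem:criterion} is a variant of the reduction in \cite[\S\S2--3]{Ye}. Ye then invokes \cite[Theorem~1.4.2]{LL}, which proves homological stability and computes the stable homology by methods of higher algebra. He converts this into the vanishing of $1$-forms using resolution of singularities, the weight filtration and the Hodge decomposition. Section~\ref{sec:main} replaces all of these. Koenigsmann's description of regular realizability by existential sentences is not needed either, because we descend a point of $V_N$. Unlike \cite{LL}, our argument does not compute $H_1(P_N,\Q)$ or give an explicit bound on $N$. The theorem requires neither.
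\end{remark}

\begin{remark}
Lemma~\ref{lem:short} is not new. It follows from the finite generation theorem of Bianchi and Miller \cite[Theorem~B]{BM}, proved in all degrees with arc complexes and a spectral sequence. The pigeonhole argument for $R$ is standard and appears in \cite[\S3]{BM}. Step~1 of \S\ref{sec:short} adapts the exact sequence for the first homology of the Squier complex of a monoid presentation; see \cite{Pri,GS,KO}.

The ingredients of Lemma~\ref{lem:real} also have a history. The tuples $\tp c\tp c^*$ are the classical descriptions of real covers with conjugate branch points \cite{DF}. Up to braiding they are Fried's Harbater--Mumford tuples, whose degeneration by colliding pairs is studied in \cite{Fri,DE}. The jumps in Step~3 of \S\ref{sec:real} correspond to passing one wicket through another in \cite{BH}. What we add is the use of these degenerations to determine how complex conjugation acts on periods.
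\end{remark}

\section{Extension to other excluded varieties}\label{sec:extension}

The same proof recovers \cite[Remark~4.4 and Theorem~6.4]{Ye}.

\begin{theorem}
Let $\mathcal W$ be a set of varieties over a field $k_0$ of characteristic $0$, each of which embeds over $\overline{k_0}$ as a locally closed subvariety of an abelian variety. If $K$ is existentially closed among the extensions of $k_0$ over which no $W\in\mathcal W$ has a point, then RIGP is solvable over $K$.
\end{theorem}

\begin{proof}
The proof of Lemma~\ref{lem:criterion} uses only that $C$ has no $K$-point and embeds geometrically in an abelian variety. Applied to each $W\in\mathcal W$, with the finitely generated subfield chosen so that the embedding is defined over its algebraic closure, it gives $W(K(V_K))=\varnothing$. Hence $K\ec K(V_K)$ and $V(K)\neq\varnothing$. The rest of the proof of Theorem~\ref{thm:main} is unchanged.
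\end{proof}

As in \cite{Ye}, the result is uniform: the group $\Gamma$ and the variety $V_N$ depend only on $G$.

\end{document}
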